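\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oT}{\mathcal{T}}
\newcommand{\oG}{\mathcal{G}}
\newcommand{\oS}{\mathcal{S}}
\newcommand{\oJ}{\mathcal{J}}
\newcommand{\oK}{\mathcal{K}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\gA}{\mathsf{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Modular operads and a two-loop obstruction\\ to cubic closed string field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

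\begin{document}
\maketitle

\begin{abstract}
We prove that auxiliary fields cannot make closed string field theory cubic, as long as its Feynman diagrams, including those with collapsed propagators, define chains on the moduli spaces of curves.
The obstruction is the homology class of one two-loop diagram with four legs, and there is no obstruction at any lower order.
\end{abstract}

\tableofcontents

\section{Introduction}

The action of closed string field theory constructed by Zwiebach in \cite{Zwiebach} has vertices of every valence.
Sonoda and Zwiebach showed in \cite{SonodaZwiebach} that a symmetric three-string vertex given by local coordinates on a sphere never suffices by itself.
Their argument concerns the conformal geometry of the four-punctured sphere, and it assumes that there is a single string field.
It leaves open whether the higher vertices could arise by integrating out auxiliary fields from a cubic action.
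This possibility is discussed by Erbin and F{\i}rat in \cite{ErbinFirat}, where it is realized for open strings with stubs.
No formal argument at tree level can exclude it, because every $L_\infty$ algebra is quasi-isomorphic to a dg Lie algebra.

In this article, we exclude it for all geometric theories.
By this we mean that every Feynman diagram, with propagators either present or collapsed, determines a chain on the compactified moduli space, and that infinitely long propagators produce nodes (Definition \ref{DEFTheory}).
Nothing is assumed about the number of auxiliary fields, their couplings, the shape of the vertices or the loop corrections to the action.
The result (Theorem \ref{THMMain}) is that the cubic vertex of such a theory never satisfies the Jacobi identity.

The reason appears at two loops.
There is a diagram with four legs, four cubic vertices and one quartic vertex which, with all propagators collapsed, is an $8$-cycle in $M_{2,4}$.
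Its homology class is the same for all geometric theories, up to a power of the coupling constant, and it is not zero.
In a cubic theory it would vanish.

This is the first place where anything goes wrong.
We show (Theorem \ref{THMSharp}) that any system of classical string vertices is obtained from a formal cubic theory with auxiliary fields, which is geometric at tree level, at one loop with any number of legs, and at two loops with at most three legs.
\bigskip

Several ideas used below are due to others.
That a cyclic homotopy algebra can be evaluated on graph homology was observed by Kontsevich \cite{Kontsevich}, and the homotopy invariance of such classes was studied by Hamilton and Lazarev \cite{HamiltonLazarev}.
Efimov \cite{Efimov} used a supertrace of a triple product to obstruct finite dimensional dg models of $A_\infty$ algebras.
The uniqueness of string vertices up to homotopy is due to Sen and Zwiebach \cite{SenZwiebach} and Costello \cite{CostelloTFT}.
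The relation between graph homology and the moduli spaces of curves is that of Chan, Galatius and Payne \cite{CGP1,CGP2}, and the homology group containing our diagram was computed by Chan \cite{Chan}.
What is new here is that these classes obstruct cubic theories with arbitrary auxiliary fields, together with the exact order at which they begin to do so.
\bigskip

Let us say plainly what is not proved.
We do not exclude polynomial actions of degree four or more.
We do not exclude a cubic action tied to one particular background.
Nor do we exclude cubic theories outside Definition \ref{DEFTheory}, such as those of light-cone type.
These points are discussed in Remark \ref{REMScope} and Section \ref{SECQuestions}.

A word on technique.
Integrating out fields changes the operation by which vertices are sewn.
It is therefore convenient to use modular operads whose edges carry elements of a chain complex, so that sewing kernels and propagators are treated together (Section \ref{SECOperad}).
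All the operadic notions we need are defined in the text.
The results on tropical moduli spaces which we quote are collected in Theorem \ref{THMQuoted}.

\section{Conventions and notation}

\begin{enumerate}
\item Complexes are over $\Q$ and their differential $\partial$ has degree $-1$.
Tensor products indexed by finite sets obey the Koszul sign rule.
\item $[n]:=\{1,\ldots,n\}$, and $\Sigma_C$ is the group of permutations of a finite set $C$.
\item A \emph{type} is a pair $(C,g)$ with $g\geq 0$ and $2g-2+n>0$, where always $n:=|C|$.
Its \emph{dimension} is $d:=3g-3+n$.
\item A \emph{stable graph} $\Gamma$ of type $(C,g)$ is a connected graph with set of legs $C$ and with integers $g_v\geq 0$ at the vertices.
We require that $g=b_1(\Gamma)+\sum_v g_v$ and that each $(C_v,g_v)$ is a type, where $C_v$ is the set of half-edges at $v$.
The set of edges, legs excluded, is $E(\Gamma)$.
The dimensions of the vertices add up to $d-|E(\Gamma)|$.
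\item $\sum_{A|B}$ is the sum over unordered decompositions $C=A\sqcup B$ with $|A|,|B|\geq 2$.
\item $\Omega:=\Q[t,dt]$, where $dt=\partial t$ has degree $-1$.
For any complex $P$, the evaluations $P\ot\Omega\to P$ at $t=0$ and $t=1$ induce the same map in homology.
\end{enumerate}

\section{Modular operads, graphs and master equation}

\subsection{Modular operad with decorated edges} \label{SECOperad}

\begin{definition}
Let $\oK$ be a complex.
A \emph{$\oK$-modular operad} $\oP$ consists of complexes $\oP(C,g)$, one for each type and functorial in bijections of $C$, and of chain maps
\[
\mu_\Gamma:\ \bigotimes_{e\in E(\Gamma)}\oK\ \ot\ \bigotimes_{v}\oP(C_v,g_v)\ \to\ \oP(C,g),
\]
one for each stable graph $\Gamma$ of type $(C,g)$, such that:
\begin{enumerate}
\item the $\mu_\Gamma$'s are compatible with isomorphisms of graphs,
\item $\mu_\Gamma$ is the identity if $\Gamma$ has no edges,
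\item $\mu_\Gamma$ can be computed by first composing along any subset of the edges and then along the remaining ones.
\end{enumerate}
If $\oK$ is spanned by a single element $s$ of degree $1$, then $\oP$ is called a \emph{twisted modular operad}.
\end{definition}

The latter is, up to the grading convention, the notion of Getzler and Kapranov \cite{GK}.
For a $\oK$-modular operad $\oP$ and a cycle $k\in\oK_1$, putting $k$ on every edge yields a twisted modular operad, denoted $\oP^k$.
The underlying complexes of $\oP^k$ don't depend on $k$.

If $\Gamma$ has two vertices joined by a single edge $\{a,b\}$, we write $x\circ_\kappa y:=\mu_\Gamma(\kappa\ot x\ot y)$.
In a twisted modular operad we write just $x\circ y$.

\begin{remark}
In string field theory, $k$ is the inverse of the symplectic form.
Geometrically it is sewing with a full twist, hence the degree $1$.
Propagators are elements of $\oK_2$.
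\end{remark}

\subsection{Master equation and the graph complex}

\begin{definition}
A \emph{solution of the classical master equation}, briefly a \emph{solution}, in a twisted modular operad $\oT$ is a family of elements $V_C\in\oT(C,0)$ of degree $2n-6$, $n\geq 3$, invariant under all bijections and satisfying
\begin{equation} \label{EQMaster}
\partial V_C+\sum_{A|B}V_{A\sqcup\{a\}}\circ V_{B\sqcup\{b\}}=0.
\end{equation}
We write $V_n:=V_{[n]}$.
The solution is \emph{cubic} if $V_n=0$ for $n\geq 4$.
\end{definition}

A cubic solution is the same thing as an invariant $0$-cycle $V_3$ satisfying the \emph{Jacobi identity}, that is, the vanishing of the sum in \eqref{EQMaster} for $n=4$.

\begin{definition}
$\oG$ is the free twisted modular operad on invariant elements $v_C\in\oG(C,0)$ of degree $2n-6$, with the differential given by \eqref{EQMaster}.
\end{definition}

Thus $\oG(C,g)$ is spanned by the stable graphs of type $(C,g)$ with all $g_v=0$ and with ordered edges.
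An odd permutation of the edges changes the sign.
The differential is minus the sum of all splittings of a vertex, the new edge being put first.
It squares to zero because two new edges can be created in two orders.
The \emph{excess} of a graph is
\[
\varepsilon:=\sum_v(|C_v|-3)=d-|E(\Gamma)|,
\]
and its degree is $d+\varepsilon$.

By construction, a solution $V$ in $\oT$ is the same thing as a morphism
\[
\phi_V:\oG\to\oT,
\]
compare \cite{Barannikov}.
The element $\phi_V(\Gamma)$ is the Feynman diagram $\Gamma$ with all propagators collapsed.
If $V$ is cubic, then $\phi_V$ vanishes on all graphs of positive excess.

\subsection{Effective vertices}

The first part of the next lemma is the tree level renormalization group flow of \cite{CostelloBook} in our language.

\begin{lemma} \label{LEMEffective}
Let $\oP$ be a $\oK$-modular operad, let $k\in\oK_1$ be a cycle, let $h\in\oK_2$ and put $k':=k-\partial h$.
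For a solution $V$ in $\oP^k$, define the \emph{effective vertices}
\[
W_C:=\sum_{T}\mu_T\Big(\bigotimes_{e\in E(T)}h\ \ot\ \bigotimes_v V_{C_v}\Big),
\]
where $T$ runs over the isomorphism classes of stable graphs of type $(C,0)$.
Then:
\begin{enumerate}
\item $W$ is a solution in $\oP^{k'}$, and $W_3=V_3$.
\item The morphisms $\phi_V:\oG\to\oP^k$ and $\phi_W:\oG\to\oP^{k'}$ induce the same map $H(\oG(C,g))\to H(\oP(C,g))$ for every type.
\end{enumerate}
\end{lemma}

\begin{proof}
Each term of $W_C$ has degree $2n-6$.
All its factors have even degree, so no signs appear in the following computation.
The differential acts either on an edge or on a vertex.
The first case gives the sum, over all trees with a marked edge, of the terms with $\partial h$ on the marked edge and $h$ on the others.
By \eqref{EQMaster}, the second case gives the same sum with $-k$ in place of $\partial h$.
So the marked edge carries $-k'$ in total.
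Cutting it yields
\[
\partial W_C=-\sum_{A|B}W_{A\sqcup\{a\}}\circ_{k'}W_{B\sqcup\{b\}}.
\]

For the second claim, regard $\oP\ot\Omega$ as a $(\oK\ot\Omega)$-modular operad and apply the first claim with $th$ in place of $h$.
We get a solution $\widetilde W$ in $(\oP\ot\Omega)^{k-\partial(th)}$, hence a chain map
\[
\phi_{\widetilde W}:\oG(C,g)\to\oP(C,g)\ot\Omega.
\]
Its value at $t=0$ is $\phi_V$ and its value at $t=1$ is $\phi_W$.
\end{proof}

\section{\texorpdfstring{The operad $\oS$ and its graph classes}{The operad S and its graph classes}}

\subsection{\texorpdfstring{The twisted modular operad $\oS$}{The twisted modular operad S}}

We recall a construction of Kimura, Stasheff and Voronov \cite{KSV}; see also \cite{CostelloTFT,HVZ}.
Fix a type $(C,g)$.
Let $M\subset\Mbar$ be the moduli orbifolds of smooth and of stable curves of genus $g$ with points marked by $C$.
Near a curve with set of nodes $N$, an orbifold chart of $\Mbar$ has a coordinate $z_e$ for each $e\in N$, which vanishes where this node persists.
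Let
\[
\beta:X(C,g)\to\Mbar
\]
be the real oriented blow-up along the boundary.
In a chart, each $z_e$ is replaced by polar coordinates $r_e\geq 0$ and $\theta_e$.
A point of $X(C,g)$ is a stable curve together with a ray, at each node, in the tensor product of the two tangent lines.
This is a compact oriented real analytic orbifold with corners, of dimension $2d$, with interior $M$.

Let $\mathcal{C}$ be the complex of sheaves of rational subanalytic chains on $X(C,g)$.
Its sections are compatible families of chains in the orbifold charts.
It is a soft resolution of the dualizing complex \cite[Section 9.2]{KS}.
Hence the complex of global sections, denoted $\oS(C,g)$, computes $H_*(X(C,g))=H_*(M)$.

For a stable graph $\Gamma$, the choices of a ray at each edge form a torus bundle over $\prod_vX(C_v,g_v)$.
An order of the edges orients its fibers.
Gluing of curves is a finite analytic map from this bundle to $X(C,g)$.

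\begin{definition}
$\oS$ is the twisted modular operad whose operation $\mu_\Gamma$ takes the product of the chains at the vertices, pulls it back to the torus bundle, with the fiber directions put first, and pushes it forward to $X(C,g)$.
\end{definition}

In a chart as above, every ordered subset $S=(e_1,\ldots,e_p)$ of $N$ determines a face
\[
X_S:=\{r_{e_1}=\cdots=r_{e_p}=0\}.
\]
We orient it by $d\theta_{e_1}\wedge\cdots\wedge d\theta_{e_p}$ followed by the complex orientation of the other coordinates.
Since the outward normal along $r_e=0$ is $-\partial/\partial r_e$,
\begin{equation} \label{EQFaces}
\partial[X_S]=-\sum_{e\in N\setminus S}[X_{(e,S)}].
\end{equation}
For $g=0$ and $S=\emptyset$, this says that the fundamental chains
\[
F_C:=[X(C,0)]
\]
form a solution in $\oS$.

\subsection{\texorpdfstring{Relation between $\oG$ and $\oS$}{Relation between G and S}}

Consider the span of \emph{all} stable graphs of type $(C,g)$ with ordered edges, subject to the same sign rule as in $\oG$.
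Its differential is the alternating sum of the contractions of edges, where contracting a loop at $v$ raises $g_v$ by one.
This is the augmented cellular chain complex of the tropical moduli space $\Delta_{g,n}$, a graph with $p$ edges being a cell of dimension $p-1$ \cite{CGP1,CGP2}.
Let $\oG^+(C,g)$ be its linear dual, with minus the transposed differential.
We give functionals on graphs with $p$ edges the degree $2d-p$.

Send $\Gamma\in\oG(C,g)$ to the functional whose value on $\Gamma'$ is the number of isomorphisms $\Gamma\to\Gamma'$, counted with the signs of the induced permutations of edges.
This identifies $\oG(C,g)$ with the subcomplex of $\oG^+(C,g)$ of functionals supported on graphs with all $g_v=0$.

\begin{theorem}[\cite{RW,CGP1,CGP2,Chan}] \label{THMQuoted}
\ 
\begin{enumerate}
\item Let $g\geq 1$.
Let $\Delta^{\mathrm{w}}_{g,n}\subset\Delta_{g,n}$ be the subcomplex of graphs with some $g_v>0$, and let $\Delta^{\mathrm{rep}}_{g,n}$ be the subcomplex of graphs with at least two legs at some vertex.
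Each of them is empty or contractible \cite[Theorem 1.1]{CGP2}.
\item The reduced rational homology of $\Delta_{g,n}$ vanishes outside the top degree $d-1$ if $g=0$ \cite{RW}, if $g=1$ \cite[Theorem 1.2]{CGP2}, and if $g=2$ and $n\leq 3$ \cite{Chan}.
\item $\widetilde H_{2g-1}(\Delta_{g,0};\Q)\neq 0$ for $g=3$, $g=5$ and $g\geq 7$ \cite{CGP1}.
\end{enumerate}
\end{theorem}

For $g\geq 1$, the quotient $\oG^+(C,g)/\oG(C,g)$ is the reduced cochain complex of $\Delta^{\mathrm{w}}_{g,n}$, and this space is empty only for $(g,n)=(1,1)$.
For $g=0$ the quotient is zero.
Hence
\begin{equation} \label{EQGGplus}
H(\oG(C,g))\cong H(\oG^+(C,g))\qquad\text{for }(g,n)\neq(1,1).
\end{equation}

\begin{theorem} \label{THMInjective}
For $(g,n)\neq(1,1)$, the map $\phi_F:\oG(C,g)\to\oS(C,g)$ is injective in homology.
\end{theorem}

\begin{proof}
We identify this map with the inclusion of the weight zero part of $H^*_c(M)$.

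Let $j:M\to\Mbar$ be the inclusion.
Let $D^{(p)}$ be the smooth proper orbifold of stable curves with a chosen set of $p$ nodes.
Let $K^p$ be the direct image on $\Mbar$ of the sign local system of this set.
The stalk of $K^p$ at a curve with set of nodes $N$ consists of the alternating functions $z$ on ordered $p$-element subsets of $N$.
With minus the simplicial coboundary as the differential, the stalk of $K^\bullet$ is the augmented cochain complex of the simplex on $N$.
Thus $K^\bullet$ is a resolution of $j_!\Q$.
The components of $D^{(p)}$ are indexed by the stable graphs with $p$ edges, so the complex of global sections of $K^\bullet$ is $\oG^+(C,g)$.

Define $\Phi:K^p\to\beta_*\mathcal{C}_{2d-p}$ in charts by
\[
\Phi(z):=\sum_{S\subset N,\ |S|=p}z(S)\,[X_S].
\]
Each summand is independent of the order chosen on $S$.
By \eqref{EQFaces}, $\Phi$ is a map of complexes of sheaves $K^\bullet[2d]\to\beta_*\mathcal{C}$.

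The dualizing complex of an oriented $2d$-manifold with boundary is the extension by zero of $\Q[2d]$ from the interior.
Since $\beta$ is proper and $\mathcal{C}$ is soft, $\beta_*\mathcal{C}$ is therefore a soft resolution of $j_!\Q[2d]$.
Both complexes have zero cohomology stalks outside $M$, and over $M$ the map $\Phi$ sends $1$ to the fundamental chain.
Hence $\Phi$ is a quasi-isomorphism.
Consequently, the map induced by $\Phi$ on the cohomology of global sections is the edge map
\[
E_2^{p,0}\to H^p_c(M)\cong H_{2d-p}(M)
\]
of the spectral sequence $E_1^{p,q}=H^q(\Mbar,K^p)\Rightarrow H_c^{p+q}(M)$.
This is the weight spectral sequence.
The term $E_1^{p,q}$ is pure of weight $q$, and the sequence degenerates at $E_2$ by \cite{Deligne}; see \cite{CGP1} for the case of orbifolds.
So the edge map is injective.

It remains to compare $\Phi$ with $\phi_F$.
Let $\Gamma_S$ be the dual graph of a general curve in the face $X_S$.
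The local sheets over $X_S$ of the gluing map of $\Gamma$ correspond to the isomorphisms $\Gamma\to\Gamma_S$.
A sheet has the orientation of $X_S$ if and only if the isomorphism is even on edges.
Thus $\phi_F$ is the restriction of $\Phi$ to $\oG(C,g)$, and \eqref{EQGGplus} finishes the proof.
\end{proof}

\subsection{A two-loop diagram}

Let $\mathsf{a}$, $\mathsf{b}$ and $\mathsf{c}$ be the following graphs of genus $2$ with four unlabeled legs, which are drawn dashed.
\[
\begin{tikzpicture}[scale=0.85,v/.style={circle,fill,inner sep=1.5pt}]
\begin{scope}
\node[v,label=above:$\scriptstyle p$] (p) at (-1.5,0) {};
\node[v,label=above:$\scriptstyle q$] (q) at (1.5,0) {};
\node[v,label=above right:$\scriptstyle x_1$] (x1) at (0,1.1) {};
\node[v,label=below:$\scriptstyle x_2$] (x2) at (0,0) {};
\node[v,label=below right:$\scriptstyle x_3$] (x3) at (0,-1.1) {};
\draw (p)--(x1)--(q) (p)--(x2)--(q) (p)--(x3)--(q);
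\draw[dashed] (p)--(-2.2,0) (x1)--(0,1.8) (x2)--(0,0.65) (x3)--(0,-1.8);
\node at (0,-2.4) {$\mathsf{a}$};
\end{scope}
\begin{scope}[xshift=5.4cm]
\node[v,label=above:$\scriptstyle p$] (p) at (-1.2,0) {};
\node[v,label=above:$\scriptstyle q$] (q) at (1.2,0) {};
\node[v,label=above right:$\scriptstyle x$] (x) at (0,1.1) {};
\node[v,label=left:$\scriptstyle y$] (y) at (-0.6,-1.1) {};
\node[v,label=right:$\scriptstyle z$] (z) at (0.6,-1.1) {};
\draw (p)--(q) (p)--(x)--(q) (p)--(y)--(z)--(q);
\draw[dashed] (p)--(-1.9,0) (x)--(0,1.8) (y)--(-0.6,-1.8) (z)--(0.6,-1.8);
\node at (0,-2.4) {$\mathsf{b}$};
\end{scope}
\begin{scope}[xshift=10.4cm]
\node[v] (p) at (-1.2,0) {};
\node[v] (q) at (1.2,0) {};
\node[v] (x) at (0,1.1) {};
\node[v] (y) at (0,-1.1) {};
\draw (p)--(q) (p)--(x)--(q) (p)--(y)--(q);
\draw[dashed] (p)--(-1.9,0) (q)--(1.9,0) (x)--(0,1.8) (y)--(0,-1.8);
\node at (0,-2.4) {$\mathsf{c}$};
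\end{scope}
\end{tikzpicture}
\]
Fix an order of the edges of $\mathsf{a}$.
Let $\gA\in\oG([4],2)$ be the sum of the $24$ graphs obtained by labeling the legs of $\mathsf{a}$.
The vertex $p$ is quartic and the others are cubic, so $\gA$ has excess $1$ and degree $8$.

\begin{proposition} \label{PROPDiagram}
$\gA$ is a cycle of $\oG([4],2)$ and it is not a boundary.
\end{proposition}

\begin{proof}
Only $p$ can be split.
Each of the three splittings moves the leg at $p$ onto one of the edges $px_i$.
The result consists of two vertices joined by paths of lengths $3$, $2$ and $2$, with a leg at each inner vertex of these paths.
The reflection exchanging the two ends permutes the legs, and it acts on the edges by three transpositions, one in each path.
Hence the sum over all labelings vanishes, and $\partial\gA=0$.

No vertex of $\mathsf{a}$ has two legs, so $\gA$ is a cocycle of the pair $(\Delta_{2,4},\Delta^{\mathrm{rep}}_{2,4})$.
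The space $\Delta^{\mathrm{rep}}_{2,4}$ is nonempty, hence contractible by Theorem \ref{THMQuoted}.
It is therefore enough to find a relative cycle on which $\gA$ is nonzero.
As $\gA$ is $\Sigma_4$-invariant, we may work in the coinvariants of the relative chain complex.
There the legs are unlabeled.
A graph is zero if it has two legs at a vertex, or if it has an automorphism which is odd on edges, for example if it has two parallel edges.

The automorphisms of $\mathsf{a}$ are the permutations of $x_1,x_2,x_3$.
They are all even on edges, so $\gA(\mathsf{a})\neq 0$.
Contracting $px_i$ in $\mathsf{a}$ puts two legs at one vertex.
Contracting $qx_i$ gives $\mathsf{c}$, and the three resulting terms are equal, since they are permuted by even automorphisms.
So the boundary of $\mathsf{a}$ is $\pm3\mathsf{c}$.

In $\mathsf{b}$, contracting $px$, $py$ or $yz$ puts two legs at one vertex.
Contracting $pq$ or $xq$ creates parallel edges.
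Contracting $zq$ gives $\mathsf{c}$.
So the boundary of $\mathsf{b}$ is $\pm\mathsf{c}$.

Thus $\mathsf{a}\pm3\mathsf{b}$ is a relative cycle for a suitable sign, and the value of $\gA$ on it is $\gA(\mathsf{a})\neq0$.
This shows that $\gA$ is not a boundary in $\oG^+([4],2)$, and hence not in $\oG([4],2)$.
\end{proof}

\subsection{\texorpdfstring{Models of $\oS$}{Models of S}}

We don't want the result to depend on the choice of subanalytic chains, or on the choice of the spaces $X(C,g)$.

\begin{definition}
A \emph{model} is a twisted modular operad connected to $\oS$ by a zigzag of quasi-isomorphisms of twisted modular operads.
\end{definition}

The next lemma is the genus zero case of the existence and uniqueness of string vertices \cite{SenZwiebach,CostelloTFT}.

\begin{lemma} \label{LEMUnique}
Let $\oT$ be a model.
Every class in $H_0(\oT([3],0))\cong\Q$ is represented by $V_3$ for some solution $V$ in $\oT$.
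The map induced by $\phi_V$ in homology depends only on this class.
\end{lemma}

\begin{proof}
We have $H_*(\oT([n],0))\cong H_*(M_{0,n})$ as $\Sigma_n$-modules.
This vanishes above degree $n-3$, since $M_{0,n}$ is affine.
Moreover, $H_1(M_{0,4})$ is irreducible of dimension $2$.
Hence
\begin{equation} \label{EQVanishing}
H_{2n-7}(\oT([n],0))^{\Sigma_n}=H_{2n-6}(\oT([n],0))^{\Sigma_n}=0\qquad\text{for }n\geq4.
\end{equation}

Choose an invariant cycle $V_3$ in the given class.
If $V_m$ is constructed for $m<n$, then the sum in \eqref{EQMaster} is an invariant cycle of degree $2n-7$, because $\partial^2v_{[n]}=0$ in $\oG$.
By \eqref{EQVanishing}, $V_n$ exists.

Now let $V$ and $V'$ be solutions with $[V_3]=[V'_3]$.
We construct a solution $\widetilde V$ in $\oT\ot\Omega$ with values $V$ at $t=0$ and $V'$ at $t=1$.
Let $\Omega_0\subset\Omega$ be the common kernel of the two evaluations.
Its homology is spanned by $dt$.
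Suppose that $\widetilde V_m$ is constructed for $m<n$, and put $L:=(1-t)V_n+tV'_n$.
Then
\[
\partial L+\sum_{A|B}\widetilde V_{A\sqcup\{a\}}\circ\widetilde V_{B\sqcup\{b\}}
\]
is an invariant cycle of degree $2n-7$ in $\oT([n],0)\ot\Omega_0$.
Its class lies in $H_{2n-6}(\oT([n],0))^{\Sigma_n}\ot dt$.
It vanishes by assumption if $n=3$, and by \eqref{EQVanishing} if $n\geq4$.
So the cycle equals $\partial Z$ for an invariant $Z\in\oT([n],0)\ot\Omega_0$, and we set $\widetilde V_n:=L-Z$.
The chain map $\phi_{\widetilde V}$ has values $\phi_V$ and $\phi_{V'}$ at the two ends.
\end{proof}

\begin{corollary} \label{CORModels}
Let $V$ be a solution in a model $\oT$ such that $V_3$ is not a boundary.
Then $\phi_V:\oG(C,g)\to\oT(C,g)$ is injective in homology for $(g,n)\neq(1,1)$.
\end{corollary}

\begin{proof}
For $\lambda\neq0$, the chains $\lambda^{n-2}F_n$ form a solution in $\oS$, and the associated morphism is $\lambda^{2g-2+n}\phi_F$.
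By Theorem \ref{THMInjective} and Lemma \ref{LEMUnique}, the claim holds for $\oS$.

Let $f:\oT\to\oT'$ be a quasi-isomorphism of models.
If $V$ is a solution in $\oT$, then $f(V)$ is a solution in $\oT'$ and $\phi_{f(V)}=f\phi_V$.
By Lemma \ref{LEMUnique}, every solution in $\oT'$ induces the same map in homology as some $f(V)$ with the same cubic class.
So the claim holds for $\oT$ if and only if it holds for $\oT'$.
\end{proof}

\section{Cubic closed string field theory}

\subsection{Geometric theories}

\begin{definition} \label{DEFTheory}
A \emph{geometric theory} consists of
\begin{enumerate}
\item a complex $\oK$ and a $\oK$-modular operad $\oP$,
\item a cycle $k\in\oK_1$, called the \emph{sewing kernel}, and an element $h\in\oK_2$, called the \emph{propagator},
\item a morphism of twisted modular operads $\pi:\oP^{k'}\to\oT$ to a model, where $k':=k-\partial h$,
\item a solution $V$ in $\oP^k$ such that $\pi(V_3)$ is not a boundary.
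\end{enumerate}
\end{definition}

Here $\oP$ contains the off-shell diagrams of all the fields, physical and auxiliary, and $V$ is the classical interaction.
The propagator has two ends: the collapsed one, $k$, and the infinitely long one, $k'$.
The map $\pi$ sets the auxiliary fields on the external legs to zero and records the chain in the moduli space over which the diagram is integrated.
That $\pi$ is a morphism out of $\oP^{k'}$ means that an infinitely long propagator produces a node.
The last condition says that the three-point coupling is nonzero.
Notice that $\pi$ is not required to respect sewing by $k$.

\begin{example}
In the theory of \cite{Zwiebach}, one uses chains of possibly nodal surfaces with local coordinates, defined up to phase, at the punctures.
An edge carries a chain of plumbing parameters $q$, where $|q|\leq1$ and the origin is blown up to a circle.
The kernel $k$ is the circle $|q|=1$, the kernel $k'$ is the circle over $q=0$, and $h$ is the annulus between them.
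The map $\pi$ forgets the local coordinates.
This example motivates the definition and is not used in the proofs.
\end{example}

\begin{example}
Auxiliary fields can be added to any data $(\oK_0,\oP_0,k_0,h_0,\pi_0)$ as in items 1--3.
Let $R=\Q u\oplus R'$, where $u$ is a $0$-cycle and $R'$ is a finite dimensional acyclic complex.
Put
\[
\oP(C,g):=\oP_0(C,g)\ot\bigotimes_{C}R^{*},\qquad\oK:=\oK_0\ot S^2R,
\]
and contract the indices along the edges.
Let $k:=k_0\ot u^2+k_1$, where $k_1$ is any $1$-cycle in the acyclic complex $\oK_0\ot(R'\cdot R)$.
Choose $h_1$ with $\partial h_1=k_1$ and put $h:=h_0\ot u^2+h_1$.
Let $\pi$ evaluate all legs on $u$ and apply $\pi_0$.
A solution $V$ in $\oP^k$ may couple the fields in any way.
\end{example}

\subsection{The obstruction}

\begin{theorem} \label{THMMain}
In every geometric theory, the chain map $\pi\phi_V:\oG(C,g)\to\oT(C,g)$ is injective in homology for $(g,n)\neq(1,1)$.
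In particular, $\pi\phi_V(\gA)$ represents a nonzero class in $H_8(M_{2,4};\Q)$.

Consequently, $V_4\neq0$ and $V_3$ does not satisfy the Jacobi identity.
There is no cubic geometric theory.
\end{theorem}

\begin{proof}
Let $W$ be the effective vertices of $V$.
By Lemma \ref{LEMEffective}, $\pi\phi_V$ and $\pi\phi_W$ induce the same map in homology.
Since $\pi$ is a morphism out of $\oP^{k'}$, the family $\pi(W)$ is a solution in $\oT$ and $\pi\phi_W=\phi_{\pi(W)}$.
Its cubic term is $\pi(V_3)$, which is not a boundary.
Corollary \ref{CORModels} gives the injectivity, and Proposition \ref{PROPDiagram} gives the nonzero class.

Every term of $\phi_V(\gA)$ contains $V_4$ as a factor, so $V_4\neq0$.
If $V_3$ satisfied the Jacobi identity, then replacing $V$ by $(V_3,0,0,\ldots)$ would give a geometric theory with $V_4=0$.
\end{proof}

Vertices of positive genus don't enter the argument, so no choice of loop corrections removes the obstruction.
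The higher vertices cannot even be made nilpotent:

\begin{corollary}
In every geometric theory, for $g=5$ and every $g\geq7$, there is a graph $\Gamma$ of genus $g$ without legs and of excess $g-3$ such that $\phi_V(\Gamma)\neq0$.
If $V_n=0$ for all $n>N$, then $\Gamma$ has at least $(g-3)/(N-3)$ vertices which are not cubic.
\end{corollary}

\begin{proof}
By Theorem \ref{THMQuoted} and \eqref{EQGGplus}, $\oG(\emptyset,g)$ has a nonzero class spanned by graphs with $2g$ edges, that is, of excess $g-3$.
By Theorem \ref{THMMain}, $\phi_V$ is nonzero on one of these graphs.
If $V_n=0$ for $n>N$, each vertex of this graph contributes at most $N-3$ to the excess.
\end{proof}

\begin{remark} \label{REMScope}
The essential hypothesis is that loops sewn by $k$ are defined.
This is the geometric form of the existence of the BV operator, and it says that collapsing propagators doesn't take a surface out of the moduli space.
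Its analogue fails for Witten's cubic open string theory \cite{Witten}, where collapsed loops produce closed string degenerations.
In a theory of closed strings alone, one expects all degenerations to come from long propagators.

Theories of light-cone type, such as \cite{HIKKO}, have a cubic classical action.
The chain attached to one of their diagrams depends on length parameters of the external strings, and loops involve integrals over such parameters.
They are not covered by Definition \ref{DEFTheory}.
\end{remark}

\subsection{Cubic theories below the obstruction}

Call a type \emph{low} if $g\leq1$, or if $g=2$ and $n\leq3$.
All vertices of a stable graph of low type are of low type.
Indeed, if some vertex has genus $2$, then the graph is a tree and each edge at that vertex leads to at least two legs, so the vertex has at most $n$ half-edges.
Thus it makes sense to speak of a morphism of twisted modular operads defined in low types only.

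The proof that $V_4\neq0$ uses $\pi$ only in genus $0$ and in the type $([4],2)$.
The next theorem shows that this type cannot be replaced by low ones.
The operad used in its proof is a variant of the resolutions by graphs with marked edges of Chuang and Lazarev \cite{ChuangLazarev}.

\begin{theorem} \label{THMSharp}
There are a $\oK$-modular operad $\oP$, a cycle $k\in\oK_1$, an element $h\in\oK_2$ and a \emph{cubic} solution $U$ in $\oP^k$, with effective vertices $W$, having the following property.
For every twisted modular operad $\oT$ and every solution $V$ in $\oT$, there is a morphism $\pi:\oP^{k'}\to\oT$, defined in low types, such that $\pi(W_n)=V_n$ for all $n\geq3$.
\end{theorem}

\begin{proof}
Let $\oK$ have the basis $k,k',h$ with $\partial h=k-k'$.
Let $\oP$ be the $\oK$-modular operad generated by an invariant $0$-cycle $U_3$, subject to the Jacobi identity for $\circ_k$.
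Explicitly, $\oP(C,g)$ is spanned by connected trivalent graphs with legs $C$ and $b_1=g$, whose edges are marked by $k$, $k'$ or $h$.
There is a relation for each marked graph with one quartic vertex and all other vertices cubic: the three splittings of the quartic vertex, with the new edge marked by $k$, add up to zero.

It suffices to construct a morphism $\rho:\oP^{k'}\to\oG$ in low types with $\rho(W_C)=v_C$, since we can then take $\pi:=\phi_V\rho$.

\textbf{First step.}
We show that $\phi_W:\oG(C,g)\to\oP(C,g)$ is a quasi-isomorphism in low types.

Filter $\oP(C,g)$ by the number $m$ of edges not marked by $k$.
The relations are homogeneous in $m$.
The differential of the associated graded complex replaces one $h$ by $-k'$.
Let $\sigma$ be the derivation replacing one $k'$ by $-h$.
It respects the relations, and $\partial\sigma+\sigma\partial=m$ on the associated graded complex.
Hence the inclusion of the subcomplex $\oJ(C,g)$ on which $m=0$ is a quasi-isomorphism.

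Now $\oJ(C,g)$ is the homology of $\oG(C,g)$ in excess $0$, and $\phi_U$ is the projection onto it.
In low types, $\oG(C,g)$ has no homology of positive excess.
This follows from Theorem \ref{THMQuoted} and \eqref{EQGGplus}, except for $(g,n)=(1,1)$, where the only graph is trivalent.
So $\phi_U$ is a quasi-isomorphism in low types, and by Lemma \ref{LEMEffective} so is $\phi_W$.

\textbf{Second step.}
Let $D(C,g)\subset\oP(C,g)$ be the subcomplex spanned by graphs with at least one edge marked by $k'$.
Let $Y(C,g)$ be the span of the remaining graphs, with the differential of the quotient $\oP(C,g)/D(C,g)$.
Cutting all edges marked by $k'$ shows that $\oP^{k'}$, without its differential, is the free twisted modular operad on $Y$.

The element $W_C$ is the sum of all trivalent trees with every edge marked by $h$.
It is nonzero, and it is a cycle of $Y(C,0)$ by \eqref{EQMaster}.
Put $Y'(C,0):=\Q W_C$ and $Y'(C,g):=0$ for $g>0$.
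Then
\[
D'(C,g):=D(C,g)\oplus Y'(C,g)
\]
is a subcomplex of $\oP(C,g)$ containing the image of $\phi_W$.
We claim that
\begin{equation} \label{EQAcyclic}
\oP(C,g)/D'(C,g)=Y(C,g)/Y'(C,g)\quad\text{is acyclic in low types.}
\end{equation}

We use induction on the dimension of the type.
Filter $\oG(C,g)$ by the number of edges, and $D'(C,g)$ by the number of edges marked by $k'$.
These filtrations are finite and $\phi_W$ respects them.
On the graded pieces with no such edges, $\phi_W$ is an isomorphism.
The other graded pieces are sums, over stable graphs $\Gamma$ with at least one edge, of $\mathrm{Aut}(\Gamma)$-coinvariants of tensor products over the vertices.
There $\phi_W$ is induced by the inclusions $Y'(C_v,g_v)\to Y(C_v,g_v)$.
The vertices have low types of smaller dimension, so these inclusions are quasi-isomorphisms.
Hence $\phi_W:\oG(C,g)\to D'(C,g)$ is a quasi-isomorphism.
Together with the first step, this proves \eqref{EQAcyclic}.

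\textbf{Third step.}
We construct $\rho$ by induction on the dimension.
Let $(C,g)$ be low, and suppose that $\rho$ is defined in low types of smaller dimension.
By freeness, there is a unique map $\rho:D(C,g)\to\oG(C,g)$ commuting with the operations $\mu_\Gamma$ of all graphs with at least one edge.
It is a chain map, because $D(C,g)$ is spanned by the images of these operations.
If $g=0$, put $\rho(W_C):=v_C$.
Since $W$ and $v$ both satisfy \eqref{EQMaster}, we obtain an equivariant chain map $D'(C,g)\to\oG(C,g)$.

By \eqref{EQAcyclic} and the semisimplicity of $\Q\Sigma_C$, the inclusion $D'(C,g)\to\oP(C,g)$ has a retraction which is an equivariant chain map.
Composing with it extends $\rho$ to $\oP(C,g)$.
\end{proof}

\begin{remark}
The auxiliary fields of Theorem \ref{THMSharp} are formal.
The proof constructs their diagrams, and not a space of states on which they act.
\end{remark}

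\subsection{Further questions} \label{SECQuestions}

The obvious next question is whether there is a geometric theory with $V_n=0$ for $n>N$, for some $N\geq4$.
Let $\oG_N$ be the quotient of $\oG$ by the dg ideal generated by the $v_C$'s with $|C|>N$.
By Theorem \ref{THMMain}, it is necessary that $\oG\to\oG_N$ be injective in homology for $(g,n)\neq(1,1)$.
Dually, every graph homology class would have to be represented by graphs of valence at most $N$.
For graphs without legs and $N=4$, this is related to a conjecture of Merkulov tested in \cite{BW}.
We don't address it here.

One can also fix a background.
Lemma \ref{LEMEffective} applies to any operad, so the class of $\phi_V(\gA)$ obstructs cubic formulations in any setting where loops are defined.
For a particular conformal field theory, this class is a symmetric four-linear form on the BRST cohomology, and it may vanish although the class in $H_8(M_{2,4};\Q)$ does not.
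It would be interesting to find a string background on which it is nonzero.

\end{document}
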